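\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\title{The tunnelling exponent of the quantum Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Ising ferromagnet in a transverse field is the basic quantum system with a broken symmetry. In a finite box its two ordered states are mixed by tunnelling, and the resulting level splitting has long been predicted to be exponentially small in the volume. We prove this throughout the ordered phase in every dimension $d\ge2$. In a box of side $L$ with free boundary conditions the splitting is $\exp(-(\tau+o(1))L^d)$, and $\tau>0$ exactly when the field is below its critical value.

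Tunnelling can be regarded as an optimal control problem for the spin flip rates. As in the treatment of the Ising game by Feldman, Kim and Palmer, a switch between the ordered states is then an interface in space-time, and $\tau$ is its cost per site. The proof combines a perimeter bound with a patching argument and has no small parameter. As an application, power-law Griffiths--McCoy singularities of the diluted model persist up to the critical field of the undiluted one.
\end{abstract}

\maketitle

\section{Introduction}

This article determines the exponential rate of tunnelling between the two ordered states of the quantum Ising ferromagnet. We first describe the problem, a control interpretation of it, and the earlier work. The results are stated in Section~\ref{s.results}.

\subsection{Motivation}
A symmetric quantum ferromagnet in a finite box has a unique ground state, even when the infinite system has two. The broken symmetry shows up as a small splitting $\Delta$ between the lowest even and the lowest odd level. The quantity $1/\Delta$ is the time over which a magnetized state keeps its sign. It also governs the rare-region effects of disordered magnets \cite{Mc,Vo}.

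The standard prediction is that $-\log\Delta$ is proportional to the volume in the whole ordered phase. It goes back at least to the finite-size scaling theory of Privman and Fisher \cite{PF} and of Br\'ezin and Zinn-Justin \cite{BZ}. See \cite{KT,Ta} for the quantum setting.

\subsection{Controlled spins}
Feldman, Kim and Palmer \cite{FKP} study spins that choose their flip rates at an entropic cost. Their key observation is that this cost is a total time derivative plus an energy that is symmetric under time reversal. Time then acts as one more space direction, and a change of phase is a space-time interface. They show, in a mean-field limit, that the energy controls perimeter, that solutions on neighboring domains can be patched, and that the surface tension is given by a cell problem.

Before the mean-field limit is taken, their control problem is a logarithmic transform of the quantum Ising model. Tunnelling corresponds to an interface whose normal points in the time direction. Their three steps have loose analogues for this interface at the level of individual spins. Their theorems do not apply there, so each step needs a different proof.

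\subsection{Thermodynamic limit}
In $d=1$ the splitting is known from the exact solution \cite{Pf}. For small fields there are convergent contour expansions \cite{BKU,DFF}, and Borgs and Imbrie \cite{BI} showed how to extract a splitting from an expansion of this kind. Outside the perturbative regime, the general bound is that of Horsch and von der Linden \cite{HL,KT}. It gives $\Delta=O(L^{-d})$ when a box of side $L$ has long-range order. Better bounds follow if one assumes a uniform gap above the two lowest levels along a path of Hamiltonians \cite{HW}. The transition is known to be sharp and continuous \cite{BG,Bj}. To our knowledge, exponential smallness up to the critical field has not been proved in any dimension $d\ge2$.

The closest results concern the classical Ising model. Lebowitz and Pfister \cite{LP} proved that its surface tension is positive throughout the ordered phase, and our use of a four-point inequality descends from their argument. Surface-order estimates with free boundary conditions come from the work of Pisztora \cite{Pi} and Bodineau \cite{Bo}, with a shorter route due to Severo \cite{Se}. These theorems are stated for a fixed classical model, whereas the quantum model is a degenerate anisotropic limit. We do not use them.

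\subsection{Main result, outline, and open questions}\label{s.results}
The model has the following ingredients.
\begin{itemize}
\item A set $V$ of $N$ sites, couplings $J_{xy}\ge0$, a field $h>0$, and the operator
\[
H=-\sum_{\{x,y\}}J_{xy}Z_xZ_y-h\sum_xX_x
\]
on $\ell^2(\{\pm1\}^V)$. Here $Z_x$ multiplies by $\sigma_x$ and $X_x$ flips the spin at $x$.
\item The lowest eigenvalues $E_0$ and $E_0+\Delta$ of $H$ on functions that are, respectively, even and odd under $\sigma\mapsto-\sigma$. We call $\Delta$ the \emph{splitting}.
\item The normalized ground state $\Psi_0$, the correlations $\Gamma_{xy}=\la\Psi_0,Z_xZ_y\Psi_0\ra$, and
\[
S(h)=\frac1N\sum_{x,y}\Gamma_{xy}.
\]
\item The boxes $\Lambda_L=\{1,\dots,L\}^d$ with nearest-neighbor coupling $1$ and free boundary conditions. Their splitting is $\Delta_L$. With $\Gamma^\infty$ the limit of $\Gamma$ as the box increases to $\Z^d$, the long-range order parameter and the critical field are
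\[
m(h)^2=\lim_{k\to\infty}k^{-2d}\sum_{x,y\in\Lambda_k}\Gamma^\infty_{xy},\qquad h_c=\sup\{h:m(h)>0\}.
\]
This is the usual quantum critical point, see \cite{BG,Bj}.
\end{itemize}

The main result, given in full as Theorem~\ref{t.main}, is the following.

\begin{theorem}\label{t.summary}
Let $d\ge2$. For every $h>0$ the limit
\[
\tau(h)=-\lim_{L\to\infty}L^{-d}\log\Delta_L
\]
exists and is finite. It is positive if and only if $h<h_c$.
\end{theorem}

Positivity rests on an inequality that holds on every graph. It is an equality for a single spin.

\begin{theorem}\label{t.graph}
For any finite $V$, any couplings $J_{xy}\ge0$ and any $0<h\le h_1$,
\[
\Delta(h)\le 2h_1\,S(h)\exp\Big(-\int_h^{h_1}S(s)\,\frac{ds}{s}\Big).
\]
\end{theorem}

For comparison, the argument of \cite{HL} gives $\Delta\le 2h/S$.

Section~\ref{s.control} describes the control problem and the correlation inequalities that we need. Section~\ref{s.cost} compares the splitting with the cost of switching phase. Section~\ref{s.main} proves the two theorems and treats periodic and diluted models.

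Three questions remain open here. First, our cell problem for $\tau$ has a time horizon that grows with $L$. We expect the same value when $L\to\infty$ is taken before the horizon, and also on the torus, but in each case we obtain only one inequality. Second, we separate the two lowest levels from the rest of the spectrum by $e^{-CL}$, while on the torus a uniform gap is expected. Third, for interactions of long range the exponent should approach the surface tension of \cite{FKP} in the time direction.

\section{Controlled spins}\label{s.control}

\subsection{The control problem}
This subsection gives a control interpretation of the cell problem. The proofs do not depend on it.

Let the spin at $x$ flip at a chosen rate $A_x(t,\sigma)$, with running cost
\[
\sum_xA_x\big(\log(A_x/h)-1\big)-\sum_{\{x,y\}}J_{xy}\sigma_x\sigma_y .
\]
Up to a choice of units, this is the global control problem of \cite[Section 2.1]{FKP}. If $U$ is the optimal cost-to-go, then $\phi=e^{-U}$ solves $\partial_t\phi=H\phi$. The least cost of steering $\sigma$ to $\sigma'$ in time $T$ is therefore $-\log e^{-TH}(\sigma,\sigma')$.

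The decomposition of \cite{FKP} has an exact counterpart here. Let $\mu$ be the law of the spins. For two configurations $\sigma,\sigma'$ that differ at one site, let $j$ be the net probability flux between them and put $\kappa=h\sqrt{\mu(\sigma)\mu(\sigma')}$. Minimizing over the rates at given net fluxes turns the expected running cost into
\[
\frac12\frac{d}{dt}\sum_\sigma\mu\log\mu
+\sum_{\{\sigma,\sigma'\}}\Big(j\operatorname{arsinh}\frac{j}{2\kappa}-\sqrt{j^2+4\kappa^2}+2\kappa\Big)
+\la\sqrt\mu,H\sqrt\mu\ra .
\]
The first term is a total derivative, the second is an even convex kinetic energy, and the potential is the quantum energy. (For detailed balance in related games, see \cite{HKK}.) Write $+$ and $-$ for the constant configurations and set
\begin{equation}\label{e.g}
g_V(T)=\frac{e^{-TH}(+,-)}{e^{-TH}(+,+)}.
\end{equation}
The total derivative contributes nothing between deterministic states. Thus $-\log g_V(T)$ is the excess of the symmetric action when one interface is forced across $V\times[0,T]$. This is our cell problem.

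\subsection{The space-time ferromagnet}
By the Trotter formula, $e^{-TH}(\sigma,\sigma')$ is a limit as $\delta\to0$ of normalized partition functions of classical Ising models on $V\times\{0,\delta,\dots,T\}$, with the spins fixed at the two ends. The spatial couplings are $\delta J_{xy}$, and the temporal coupling is $\frac12\log\coth(\delta h)>0$. We write $\la\cdot\ra_{[0,T]}$ for the limiting expectation with free ends, and $\la\cdot\ra$ for its limit as the time interval increases to $\R$.

The ground state is simple, positive and even by the Perron--Frobenius theorem. For $a=(x,s)$ and $b=(y,t)$ we have
\[
G(a,b):=\la\sigma_a\sigma_b\ra=G_{xy}(t-s),\qquad
G_{xy}(t)=\la\Psi_0,Z_xe^{-|t|(H-E_0)}Z_y\Psi_0\ra .
\]
In particular $G_{xy}(0)=\Gamma_{xy}$. Correlation inequalities for classical ferromagnets pass to these limits.

\subsection{Survey of inequalities}
In this subsection $\la\cdot\ra$ refers to a finite classical model with weight $\exp(\sum K_{uv}\sigma_u\sigma_v)$, where $K_{uv}\ge0$. We write $\sigma_A=\prod_{u\in A}\sigma_u$ and $\la F;F'\ra=\la FF'\ra-\la F\ra\la F'\ra$. The Griffiths inequalities \cite{Gi} state that
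\[
\la\sigma_A\ra\ge0,\qquad \la\sigma_A;\sigma_B\ra\ge0 .
\]
Hence $\la\sigma_A\ra$ increases when a coupling is increased or when spins are identified.

The next inequality is of Ginibre--Lebowitz type \cite{Gi,Le}.

\begin{lemma}\label{l.four}
For any sites $a,b,u,v$,
\[
\la\sigma_a\sigma_b;\sigma_u\sigma_v\ra\ge
\big|\la\sigma_a\sigma_u\ra\la\sigma_b\sigma_v\ra-\la\sigma_a\sigma_v\ra\la\sigma_b\sigma_u\ra\big|.
\]
\end{lemma}
\begin{proof}
Let $\sigma'$ be an independent copy of $\sigma$ and put $\eta=\sigma\sigma'$. Given $\eta$, the law of $\sigma$ is ferromagnetic, with couplings $K_{xy}(1+\eta_x\eta_y)$. Hence $\sigma_a\sigma_b\sigma_u\sigma_v(1-\eta_u\eta_v)(1\pm\eta_b\eta_v)$ has nonnegative mean. Expanding the product gives the claim.
\end{proof}

We also use two forms of the switching lemma \cite{GHS,Ai}.

\begin{lemma}\label{l.switch}
Let $U$ be a set of sites.
\begin{enumerate}[label=(\alph*)]
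\item Let $O$ be disjoint from $U$. There are weights $w_P(A,D)\ge0$, indexed by sets $A,D\subset U$ with $|D|$ even and by pairings $P$ of $D$, such that
\[
\sum_Pw_P(A,D)=\la\sigma_A\sigma_O\ra\la\sigma_{A\sd D}\sigma_O\ra,
\]
and $w_P(A\sd Y,D)=w_P(A,D)$ whenever $Y$ is a union of pairs of $P$.
\item For $A,B\subset U$ and $o\notin U$,
\[
\la\sigma_A\ra\la\sigma_B\sigma_o\ra\le\sum_{v\in A\sd B}\la\sigma_{A\sd\{v\}}\sigma_o\ra\la\sigma_{B\sd\{v\}}\ra .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Expanding the Boltzmann weights in power series gives
\[
\la\sigma_A\ra\la\sigma_B\ra=\sum_{\mathbf n:\ \partial\mathbf n=A\sd B}W(\mathbf n)\,\mathcal N(\mathbf n,A).
\]
Here $\mathbf n$ is a multigraph, $\partial\mathbf n$ is its set of vertices of odd degree, and $W(\mathbf n)\ge0$ is a fixed multiple of $\prod_eK_e^{\mathbf n_e}/\mathbf n_e!$. The number $\mathcal N(\mathbf n,A)$ counts the sets of edges of $\mathbf n$ whose odd vertices form $A$. If $u$ and $v$ are connected in $\mathbf n$, then symmetric difference with a connecting path shows that $\mathcal N(\mathbf n,A\sd\{u,v\})=\mathcal N(\mathbf n,A)$.

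Every component of $\mathbf n$ contains an even number of points of $\partial\mathbf n$. For (a), fix for each $\mathbf n$ with $\partial\mathbf n=D$ a pairing $P(\mathbf n)$ of $D$ within components. Let $w_P(A,D)$ be the sum of $W(\mathbf n)\mathcal N(\mathbf n,A\cup O)$ over those $\mathbf n$ with $P(\mathbf n)=P$. For (b), note that $o$ is connected to some $v\in A\sd B$, so that $\mathcal N(\mathbf n,A)\le\sum_{v\in A\sd B}\mathcal N(\mathbf n,A\sd\{v,o\})$.
\end{proof}

\section{Ising ferromagnet and switching cost}\label{s.cost}

\subsection{Notation and preliminary bounds}
Constants $c,C,C_i$ depend only on $d$ and $h$, and are uniform for $h$ in compact subsets of $(0,\infty)$.

A single spin has $G_{xx}(t)=e^{-2h|t|}$, and $Z_x\Psi_0$ is odd. The Griffiths inequalities and the spectral theorem therefore give, for every $Q\subset V$,
\begin{equation}\label{e.basic}
G_{xy}(t)\ge\Gamma_{xy}e^{-2h|t|},\qquad
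\sum_{x,y\in Q}G_{xy}(t)\le e^{-\Delta|t|}\sum_{x,y\in Q}\Gamma_{xy}.
\end{equation}
Taking $Q=\{x\}$ shows that $\Delta\le2h$.

The correlations increase with the box and decrease with $h$. So $\Gamma^\infty$ exists, is translation invariant and positive definite, and $m$ is nonincreasing. By Bochner's theorem $\Gamma^\infty$ is the Fourier transform of a finite measure, whose atom at zero is $m^2$. Dominated convergence then gives
\begin{equation}\label{e.bochner}
k^{-d}\sum_{y\in\Lambda_k}\Gamma^\infty_{xy}\longrightarrow m(h)^2\qquad\text{uniformly in }x .
\end{equation}

\subsection{Alternate basis and appearance of a doublet}
In the rest of this section $V$ is $\Lambda_L$, or the torus of side $L\ge3$, with nearest-neighbor coupling $1$. Thus $N=L^d$. In the orthonormal basis $\mathbf e_A=2^{-N/2}\sigma_A$, $A\subset V$, we have
\[
H\mathbf e_A=-\sum_{e}\mathbf e_{A\sd e}-h(N-2|A|)\,\mathbf e_A ,
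\]
where $e$ runs over the edges. The even and odd sectors are spanned by the $\mathbf e_A$ with $|A|$ even and odd. By Perron--Frobenius, each sector has a simple lowest eigenvalue. The normalized eigenvectors $\Psi_0$ and $\Psi_1$ have coefficients $\psi_0(A)$ and $\psi_1(A)$ that are positive on the respective sector.

\begin{proposition}\label{p.doublet}
In each sector, the lowest eigenvalue is separated from the others by at least $\gamma=e^{-CL}$. Moreover
\begin{equation}\label{e.weight}
G_{xy}(t)\ge e^{-CL}e^{-\Delta|t|}\qquad\text{for all }x,y\in V,\ t\in\R .
\end{equation}
\end{proposition}

The proof is in Section~\ref{s.proofs}. For $d\ge2$, the factor $e^{CL}$ is negligible on the scale $e^{L^d}$ of tunnelling.

\subsection{Switching cost}
The next proposition shows that the cell problem \eqref{e.g} determines the splitting.

\begin{proposition}\label{p.cell}
We have $\Delta\ge e^{-CN}$, and
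\begin{align}
g_V(T)&\le\tanh(T\Delta/2)&&\text{for all }T>0,\label{e.gupper}\\
g_V(T)&\ge\tanh(T\Delta/8)&&\text{for all }T\ge e^{C_1L}.\label{e.glower}
\end{align}
If $V_1,\dots,V_n$ are disjoint sub-boxes of $V$, then
\begin{equation}\label{e.product}
g_V(T)\le\prod_{i=1}^n g_{V_i}(T).
\end{equation}
\end{proposition}

\subsection{Proofs}\label{s.proofs}

\begin{proof}[Proof of Proposition~\ref{p.doublet}]
The argument adapts the canonical paths of Jerrum and Sinclair \cite{JS}. Related uses of pairings appear in \cite{McQ,BrG}.

\emph{Step 1: properties of the coefficients.} Fix $i\in\{0,1\}$ and write $\psi=\psi_i$. Let $O=\emptyset$ if $i=0$, and let $O$ be a single site if $i=1$. The coefficient of $\mathbf e_A$ in $e^{-TH}\mathbf e_O$ is proportional to $\la\sigma_{A\times\{T\}}\sigma_{O\times\{0\}}\ra_{[0,T]}$. After normalization these coefficients converge to $\psi(A)$ as $T\to\infty$.

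Apply Lemma~\ref{l.switch}(a) with $U=V\times\{T\}$ and pass to a subsequential limit. We obtain weights with the same invariance property and with
\begin{equation}\label{e.w}
\sum_Pw_P(A,D)=\psi(A)\psi(A\sd D).
\end{equation}
The Griffiths inequalities also give
\begin{equation}\label{e.finite}
\psi(A\sd e)\ge c\,\psi(A)\qquad\text{for every edge }e .
\end{equation}
Here $c\in(0,1)$ is the ratio $\psi_0(e)/\psi_0(\emptyset)$ for the system that consists of the two ends of $e$.

\emph{Step 2: a Poincar\'e inequality for pair flips.} For a function $f$ on the sets of the given parity and a two-point set $b\subset V$, put
\[
\mathcal E_b=\sum_A\psi(A)\psi(A\sd b)\big(f(A)-f(A\sd b)\big)^2 .
\]
Let $\operatorname{Var}f$ be the variance under the probability $\psi^2$. By \eqref{e.w},
\begin{equation}\label{e.var}
2\operatorname{Var}f=\sum_{D,P,P'}\sum_Aw_P(A,D)\,w_{P'}(A,D)\big(f(A)-f(A\sd D)\big)^2 .
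\end{equation}

Fix $D,P,P'$. The two pairings split $D$ into alternating cycles. Label one cycle $v_1,\dots,v_{2k}$, with $\{v_1,v_2\},\{v_3,v_4\},\dots$ in $P$, and consider the sets
\[
\emptyset,\quad\{v_1,v_2\},\quad\{v_2,v_3\},\quad\{v_1,\dots,v_4\},\quad\{v_2,\dots,v_5\},\quad\dots,\quad\{v_1,\dots,v_{2k}\}.
\]
Run through the cycles in turn in this way, keeping the completed ones. This gives a sequence from $\emptyset$ to $D$ with at most $N$ steps, which depends only on $D,P,P'$. At each step one of the two sets, say $Y$, is a union of pairs of $P$. The other is a union of pairs of $P'$ and has the form $Y\sd b$ with $|b|=2$. Different steps have different $b$.

Telescope $f(A)-f(A\sd D)$ along this sequence and use Cauchy--Schwarz. In each step substitute $B=A\sd Y$. By the invariance of the weights, the sum over $A$ in \eqref{e.var} is at most
\[
N\sum_b\sum_Bw_P(B,D)\,w_{P'}(B\sd b,D)\big(f(B)-f(B\sd b)\big)^2 .
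\]
Now sum over $P,P'$ using \eqref{e.w}, and then over $D$ using $\sum_D\psi(B\sd D)\psi(B\sd b\sd D)\le1$. The result is
\begin{equation}\label{e.poincare}
2\operatorname{Var}f\le N\sum_b\mathcal E_b .
\end{equation}

\emph{Step 3: the gap.} Join the two points of $b$ by a path with distinct edges $e_1,\dots,e_r$, where $r\le dL$. Put $A_0=A$ and $A_j=A_{j-1}\sd e_j$. By \eqref{e.finite},
\[
\psi(A)\psi(A_r)\le c^{-r}\psi(A)^2\le c^{-3r}\psi(A_{j-1})\psi(A_j).
\]
Hence $\mathcal E_b\le rc^{-3r}\sum_e\mathcal E_e$, and \eqref{e.poincare} gives $\operatorname{Var}f\le e^{CL}\cdot\frac12\sum_e\mathcal E_e$.

Let $F=\sum_Af(A)\psi(A)\mathbf e_A$, and let $E$ be the eigenvalue of $\Psi_i$. The eigenvalue equation gives
\[
\la F,(H-E)F\ra=\tfrac12\sum_e\mathcal E_e,\qquad \|F\|^2-\la F,\Psi_i\ra^2=\operatorname{Var}f .
\]
This proves the first claim.

\emph{Step 4: proof of \eqref{e.weight}.} Lemma~\ref{l.switch}(b) passes to the same limit, because each side carries one normalization of each parity. It gives
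\[
\psi_0(A)\psi_1(B)\le\sum_{v\in V}\psi_1(A\sd\{v\})\,\psi_0(B\sd\{v\}).
\]
Multiplying by $\psi_0(A)\psi_1(B)$ and summing over $A$ and $B$, we find $1\le\sum_v\la\Psi_0,Z_v\Psi_1\ra^2$. So some $v$ satisfies $G_{vv}(t)\ge N^{-1}e^{-\Delta|t|}$. By the Griffiths inequalities, $G_{xy}(t)\ge\Gamma_{xv}G_{vv}(t)\Gamma_{vy}$. Along a path, $\Gamma_{xv}$ is at least a product of at most $dL$ two-site correlations, and the same holds for $\Gamma_{vy}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.cell}]
Let $\phi_0,\phi_1=(\delta_+\pm\delta_-)/\sqrt2$, and put $\mathcal Z_i(T)=\la\phi_i,e^{-TH}\phi_i\ra$. Then
\[
r(T):=\frac{\mathcal Z_1(T)}{\mathcal Z_0(T)}=\frac{1-g_V(T)}{1+g_V(T)}.
\]
Identify all spins at time $0$, and separately all spins at time $T$. The number $r(T)$ is the correlation of the two resulting spins. So $0\le r\le1$, and $g_V$ increases when couplings are removed. Removing all edges that do not lie inside some $V_i$ makes $g_V$ factorize. Since each factor is at most $1$, this proves \eqref{e.product}.

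Identifying also the spins at an intermediate time gives $r(T+T')\le r(T)r(T')$. Next,
\begin{equation}\label{e.overlap}
\la\phi_i,\Psi_i\ra^2=2^{1-N}\Big(\sum_A\psi_i(A)\Big)^2\ge2^{-N},
\end{equation}
so that
\begin{equation}\label{e.rate}
\Delta=-\lim_{T\to\infty}T^{-1}\log r(T).
\end{equation}
By submultiplicativity $r(T)\ge e^{-T\Delta}$ for every $T$, which is \eqref{e.gupper}. The interaction energy is at most $dN$ in absolute value, so $g_V(1)\ge(e^{-2d}\tanh h)^N$. With \eqref{e.gupper} this gives $\Delta\ge e^{-CN}$.

Finally, the spectral theorem, Proposition~\ref{p.doublet} and \eqref{e.overlap} give
\[
\mathcal Z_1(T)\le e^{-T(E_0+\Delta)/2}\mathcal Z_1(T/2),\qquad
\mathcal Z_0(T/2)\le e^{TE_0/2}\big(1+2^Ne^{-\gamma T/2}\big)\mathcal Z_0(T).
\]
Since $r(T/2)\le1$, it follows that
\[
T\Delta/2\le-\log r(T)+2^Ne^{-\gamma T/2}.
\]
Take $C_1$ large. For $T\ge e^{C_1L}$ the last term is at most $e^{-CN}\le T\Delta/4$. Since $-\log r=2\operatorname{artanh}g_V$, we obtain \eqref{e.glower}.
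\end{proof}

\section{Main result}\label{s.main}

We write $g_L$ and $S_L$ for the quantities $g_V$ and $S$ of the box $\Lambda_L$.

\begin{theorem}\label{t.main}
Let $d\ge2$ and $h>0$.
\begin{enumerate}[label=(\roman*)]
\item The limit $\tau(h)=-\lim_{L\to\infty} L^{-d}\log\Delta_L$ exists in $[0,\infty)$, and $\Delta_L\ge e^{-\tau(h) L^d-CL}$ for every $L$. If $T_L\ge e^{C_1L}$ and $\log T_L=o(L^d)$, then also
\[
\tau(h)=-\lim_{L\to\infty}L^{-d}\log g_L(T_L).
\]
\item We have $\tau(h)=0$ for $h\ge h_c$, and
\[
\tau(h)\ge\int_h^{h_c}m(s)^2\,\frac{ds}{s}>0\qquad\text{for }h<h_c .
\]
For $h<h_c$ and large $L$, the two lowest eigenvalues of $H$ are $E_0$ and $E_0+\Delta_L$. All others are at least $E_0+e^{-CL}$.
\end{enumerate}
\end{theorem}

In Section~\ref{s.perimeter} we show that changing the field or the coupling changes correlations at a rate bounded below by a weighted total variation. Applied in the time direction, this bound proves Theorem~\ref{t.graph}. Applied in space, it lets us patch neighboring ordered boxes, which we do in Section~\ref{s.patching}. Parts (i) and (ii) are then proved in Sections~\ref{s.i} and~\ref{s.ii}.

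\subsection{Perimeter bound}\label{s.perimeter}
Here $V$ and the couplings are arbitrary.

\begin{lemma}\label{l.perimeter}
Fix space-time points $a,b$, and write $G_a=G(a,\cdot)$ and $G_b=G(b,\cdot)$. Then
\begin{align}
\partial_{J_{xy}}G(a,b)&\ge\int_\R\big|G_a(x,s)G_b(y,s)-G_a(y,s)G_b(x,s)\big|\,ds,\label{e.space}\\
-h\,\partial_hG(a,b)&\ge\frac12\sum_{z\in V}\int_\R\big|G_a\,\partial_sG_b-G_b\,\partial_sG_a\big|(z,s)\,ds.\label{e.time}
\end{align}
\end{lemma}

The right sides are total variations of the ratio $G_a/G_b$, weighted by $G_b^2$ or its discrete analogue.

\begin{proof}
Put $\tilde H=H-E_0$. Extend $\la\cdot\ra$ to time-ordered insertions of operators $W(s)$, with the propagator $e^{-t\tilde H}$ between successive times. The ground state is simple and the space is finite dimensional. Duhamel's formula therefore shows that the derivative of $G(a,b)$ under the perturbation $H-\eps W$ is the absolutely convergent integral
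\[
\int_\R\la\sigma_a\sigma_b;W(s)\ra\,ds .
\]
With $W=Z_xZ_y$, Lemma~\ref{l.four} gives \eqref{e.space}.

For \eqref{e.time} take $W=\sum_zX_z$. Since $Z_z\tilde HZ_z=\tilde H+2hX_z$,
\[
Z_ze^{-\eps\tilde H}Z_ze^{\eps\tilde H}=1-2h\eps X_z+O(\eps^2).
\]
So for $s$ different from the times of $a$ and $b$,
\[
-2h\,\la\sigma_a\sigma_b;X_z(s)\ra=\lim_{\eps\downarrow0}\eps^{-1}\la\sigma_a\sigma_b;\sigma_{(z,s)}\sigma_{(z,s+\eps)}\ra .
\]
By Lemma~\ref{l.four}, the limit is at least the integrand in \eqref{e.time}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.graph}]
Let $\chi_{xy}=\int_\R G_{xy}(t)\,dt$. Take $a=(x,0)$ and $b=(y,t)$ in \eqref{e.time}, and integrate over $t$. The derivative commutes with this integral, since $\partial_hG_{xy}(t)$ decays exponentially, locally uniformly in $h$. With $r=t-s$ we obtain
\[
-h\,\partial_h\chi_{xy}\ge\frac12\sum_z\iint_{\R^2}\big|G_{xz}(s)G_{zy}'(r)+G_{xz}'(s)G_{zy}(r)\big|\,ds\,dr .
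\]
On the quadrant $s,r>0$, the expression inside the absolute value integrates to $-\frac12(\chi_{xz}\Gamma_{zy}+\Gamma_{xz}\chi_{zy})$. On the quadrant $s,r<0$ it integrates to the opposite number. Hence, entry by entry,
\begin{equation}\label{e.matrix}
-h\,\partial_h\chi\ge\tfrac12(\chi\Gamma+\Gamma\chi).
\end{equation}

Now let $s\in[h,h_1]$ denote the field. Let $w(s)\in\R^V$ solve
\[
s\,w'(s)=\tfrac12\Gamma(s)w(s),\qquad w(h)=(1,\dots,1).
\]
Its entries are positive, so \eqref{e.matrix} shows that $w\cdot\chi w$ is nonincreasing in $s$. By \eqref{e.basic} we have $\chi_{xx}(h_1)\ge1/h_1$ and $\sum_{x,y}\chi_{xy}(h)\le2NS(h)/\Delta(h)$. Therefore
\begin{equation}\label{e.chain}
\frac{2NS(h)}{\Delta(h)}\ge\frac1{h_1}\sum_xw_x(h_1)^2\ge\frac N{h_1}\exp\Big(\frac2N\sum_x\log w_x(h_1)\Big).
\end{equation}
The matrix $\Gamma$ is symmetric with nonnegative entries, so
\[
s\frac{d}{ds}\sum_x\log w_x=\frac14\sum_{x,y}\Gamma_{xy}\Big(\frac{w_y}{w_x}+\frac{w_x}{w_y}\Big)\ge\frac N2S(s).
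\]
Integrating this and inserting it in \eqref{e.chain} proves the theorem.
\end{proof}

\subsection{Patching lemma}\label{s.patching}
Theorem~\ref{t.graph} requires order across a finite box, whereas $h_c$ is defined in infinite volume. To connect the two, we show that neighboring ordered boxes align after a small increase of the coupling.

Fix $h$, an integer $R\ge0$ and a time $T>0$. For a rectangular box $Q\subset\Z^d$, let $Q^+$ be its $R$-neighborhood in the sup norm. Let $\hat Q=Q\times[0,T]$, with the product of counting and Lebesgue measure. Define
\[
\rho(Q,J)=\inf_{a\in\hat Q}\frac1{|\hat Q|}\int_{\hat Q}G(a,b)\,db,
\]
where $G$ belongs to the model on $Q^+$ with nearest-neighbor coupling $J$.

\begin{lemma}\label{l.patch}
Let $Q$ have even length $n$ in one coordinate direction, and let $Q',Q''$ be its two halves in that direction. If $0<\rho\le\rho(Q',J)$, then for $\delta>0$
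\[
\rho(Q,J+\delta)\ge\rho\Big(1-\exp\Big(-\frac{\rho^2|\hat Q|}{2n}\,\delta\Big)\Big).
\]
\end{lemma}
\begin{proof}
Consider the model on $Q^+$ with coupling $\lambda\in[J,J+\delta]$, and put $u(a)=\int_{\hat Q}G(a,b)\,db$. Let $\theta$ be the reflection that exchanges $Q'$ and $Q''$. Then $u\circ\theta=u$. By the Griffiths inequalities,
\begin{equation}\label{e.half}
\int_{\hat Q'}G(a,b)\,db\ge\tfrac12\rho|\hat Q|\qquad\text{for }a\in\hat Q'.
\end{equation}
Hence $\frac12\rho|\hat Q|\le u\le|\hat Q|$ on $\hat Q$.

Fix $a\in\hat Q'$ and put $\varphi=G(a,\cdot)/u$. Define
\[
\mathrm{TV}=\sum_{\{x,y\}}\int_0^T|\varphi(x,s)-\varphi(y,s)|\,ds,
\]
where the sum is over the edges of $Q$ in the chosen direction. Sum \eqref{e.space} over these edges, integrate over $b\in\hat Q$, and move the absolute value outside the integral in $b$. The other edges contribute nonnegative terms. This gives
\[
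\partial_\lambda u(a)\ge\big(\tfrac12\rho|\hat Q|\big)^2\,\mathrm{TV}.
\]
On the other hand, \eqref{e.half} and the symmetry of $u$ give
\[
\rho|\hat Q|-u(a)\le\int_{\hat Q'}G(a,b)\,db-\int_{\hat Q''}G(a,b)\,db
=\int_{\hat Q'}u(b)\big(\varphi(b)-\varphi(\theta b)\big)\,db\le\frac n2|\hat Q|\,\mathrm{TV}.
\]
In the last step, each difference is bounded by the variation of $\varphi$ along its line, and each line has $n/2$ points in $Q'$. Thus
\[
\partial_\lambda u(a)\ge\frac{\rho^2|\hat Q|}{2n}\big(\rho|\hat Q|-u(a)\big).
\]
Gr\"onwall's inequality gives the claimed bound at $a$. Points of $\hat Q''$ follow by symmetry.
\end{proof}

Iterating the lemma gives a finite-size criterion for order.

\begin{corollary}\label{c.criterion}
Let $d\ge2$ and $0<\eps<1/2$. There is $K_0=K_0(\eps,d)$ with the following property. Suppose that $\rho:=\rho(\Lambda_k,1)$ satisfies $\rho^2Tk^{d-1}\ge K_0$. Then for every $n=2^jk$, $j\ge0$, the model on $\Lambda_n^+$ with coupling $1$ and field $h/(1+\eps)$ satisfies
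\[
\sum_{x,y\in\Lambda_n}\Gamma_{xy}\ge(1-\eps)\rho\,n^{2d}.
\]
\end{corollary}
\begin{proof}
Put $K=\rho^2Tk^{d-1}$. Pass from side $2^jk$ to side $2^{j+1}k$ by doubling the $d$ directions in turn. At each doubling apply Lemma~\ref{l.patch} with $\delta=(2^jK)^{-1/2}$.

As long as the current lower bound exceeds $\rho/2$, the exponent in the lemma is at least
\[
\tfrac18\rho^2T(2^jk)^{d-1}\delta\ge\tfrac18(2^jK)^{1/2}.
\]
The total increase of the coupling is at most $4dK^{-1/2}$. The total relative loss is at most $d\sum_j\exp(-\frac18(2^jK)^{1/2})$. Both are below $\eps$ when $K_0$ is large. By induction, $\rho(\Lambda_n,1+\eps)\ge(1-\eps)\rho$ for all $n=2^jk$.

The second inequality in \eqref{e.basic} converts this into the claimed bound for coupling $1+\eps$ and field $h$. Dividing $H$ by $1+\eps$ does not change the ground state.
\end{proof}

\begin{proposition}\label{p.order}
Let $d\ge2$ and $h<h'$. Then $\liminf_{L\to\infty}L^{-d}S_L(h)\ge m(h')^2$.
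\end{proposition}
\begin{proof}
Assume that $m(h')>0$. Take $\eps<1/2$ with $h\le h'/(1+\eps)$, and work at field $h'$ with $T=\eps$. Let $k_0$ be large. By \eqref{e.bochner} we can choose $R$ so that, for every $k\in[k_0,2k_0]$ and $x\in\Lambda_k$, the model on $\Lambda_k^+$ has
\[
k^{-d}\sum_{y\in\Lambda_k}\Gamma_{xy}\ge(1-\eps)m(h')^2 .
\]
By \eqref{e.basic}, $\rho(\Lambda_k,1)\ge(1-\eps)e^{-2h'\eps}m(h')^2$. So Corollary~\ref{c.criterion} applies to all these $k$ if $k_0$ is large enough.

For large $L$, choose $j$ and $k\in[k_0,2k_0]$ so that $n=2^jk$ lies between $(1-1/k_0)(L-2R)$ and $L-2R$. Then $\Lambda_L$ contains a translate of $\Lambda_n^+$. The Griffiths inequalities give
\[
\liminf_{L\to\infty}L^{-d}S_L(h)\ge(1-1/k_0)^{2d}(1-\eps)^2e^{-2h'\eps}m(h')^2 .
\]
Let $k_0\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Proving \emph{(i)} of Theorem~\ref{t.main} by subadditivity}\label{s.i}
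The use of the Griffiths inequalities to subdivide an interface is classical \cite{BLP}. Proposition~\ref{p.cell} lets us apply it to the splitting.

Put $\alpha_L=-L^{-d}\log\Delta_L$. This sequence is bounded, and $\liminf\alpha_L\ge0$, because $e^{-CL^d}\le\Delta_L\le2h$. We may assume that $e^{C_1}\ge8$. Then \eqref{e.gupper} and \eqref{e.glower} give
\begin{equation}\label{e.compare}
c\,\Delta_L\le g_L(T)\le T\Delta_L\qquad\text{for }T\ge e^{C_1L},
\end{equation}
and the upper bound holds for all $T>0$.

Let $\ell\le L$ and $k=\lfloor L/\ell\rfloor$. The box $\Lambda_L$ contains $k^d$ disjoint translates of $\Lambda_\ell$. Taking $T=e^{C_1L}$ in \eqref{e.product} yields $c\Delta_L\le(e^{C_1L}\Delta_\ell)^{k^d}$. Hence
\begin{equation}\label{e.sub}
\alpha_L\ge(k\ell/L)^d\big(\alpha_\ell-C_2L\ell^{-d}\big).
\end{equation}
In particular $\alpha_{2\ell}\ge\alpha_\ell-2C_2\ell^{1-d}$. Since $d\ge2$, iteration gives
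\[
\alpha_{2^j\ell}\ge\alpha_\ell-4C_2\ell^{1-d}\qquad\text{for all }j\ge0 .
\]

For general large $L$, apply \eqref{e.sub} with $\ell$ replaced by the number $\ell'=2^j\ell$ that lies in $(\frac12L^{3/4},L^{3/4}]$. Then $\ell'/L\to0$ and $L/(\ell')^d\to0$. We conclude that
\begin{equation}\label{e.finitesize}
\liminf_{L\to\infty}\alpha_L\ge\alpha_\ell-4C_2\ell^{1-d}\qquad\text{for every }\ell .
\end{equation}
Taking the upper limit in $\ell$ shows that $\alpha_L$ converges. Then \eqref{e.finitesize} is the stated lower bound on $\Delta_\ell$, and \eqref{e.compare} gives the formula in terms of $g_L$. \qed

\subsection{Proof of \emph{(ii)} of Theorem~\ref{t.main} by the perimeter bound}\label{s.ii}
Let $h<h_1<h_c$. Since $S_L\le L^d$, Theorem~\ref{t.graph} and Fatou's lemma give
\[
\tau(h)\ge\int_h^{h_1}\liminf_{L\to\infty}L^{-d}S_L(s)\,\frac{ds}s .
\]
By Proposition~\ref{p.order}, the lower limit is at least $m(s)^2$ wherever the monotone function $m$ is continuous. Letting $h_1\uparrow h_c$ gives the lower bound on $\tau$. It is positive because $m>0$ on $(0,h_c)$. In particular $\Delta_L<e^{-CL}$ for large $L$, and the statement about eigenvalues follows from Proposition~\ref{p.doublet}.

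Conversely, suppose that $\tau(h)>0$. Take $R=0$ and $T=1/\Delta_L$. By \eqref{e.weight}, $\rho(\Lambda_L,1)\ge e^{-CL-1}$. Since $d\ge2$,
\[
\rho(\Lambda_L,1)^2\,T\,L^{d-1}\longrightarrow\infty .
\]
Corollary~\ref{c.criterion} then gives $m(h/(1+\eps))>0$ for every small $\eps$. Thus $h\le h_c$.

Finally, the set $\{h:\tau(h)>0\}$ is open. This follows from \eqref{e.finitesize}, because $\alpha_\ell$ is continuous in $h$ and $C_2$ is locally bounded. An open subset of $(0,\infty)$ that lies in $(0,h_c]$ does not contain $h_c$. Hence $\tau(h)=0$ for all $h\ge h_c$. \qed

\subsection{Periodic and diluted models}

\begin{corollary}
Let $d\ge2$ and $h<h_c$. The splitting on the torus of side $L$ satisfies
\[
e^{-CL^d}\le\Delta_L^{\mathrm{per}}\le e^{-(\tau(h)-o(1))L^d}.
\]
All eigenvalues other than $E_0$ and $E_0+\Delta_L^{\mathrm{per}}$ are at least $E_0+e^{-CL}$.
\end{corollary}
\begin{proof}
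Adding edges increases $r(T)$, so $\Delta_L^{\mathrm{per}}\le\Delta_L$ by \eqref{e.rate}. The other statements are contained in Propositions~\ref{p.doublet} and~\ref{p.cell}.
\end{proof}

Now keep each edge of $\Z^d$ independently with probability $p\in(0,1)$. Let $G^\omega_{00}(t)$ be the imaginary-time autocorrelation of the spin at the origin in the resulting model, defined as the increasing limit over boxes.

\begin{corollary}
Let $d\ge2$, $h<h_c$ and $p\in(0,1)$. As $t\to\infty$,
\[
\mathbb E\,G^\omega_{00}(t)\ge t^{-d\log(1/p)/\tau(h)-o(1)} .
\]
In particular, the mean local susceptibility $\int\mathbb E\,G^\omega_{00}(t)\,dt$ is infinite if $p>e^{-\tau(h)/d}$.
\end{corollary}
\begin{proof}
With probability at least $p^{d\ell^d}$, all edges of a given cube of side $\ell$ containing the origin are kept. On this event, the Griffiths inequalities and \eqref{e.weight} give $G^\omega_{00}(t)\ge e^{-C\ell-t\Delta_\ell}$. Fix $\eps\in(0,\tau(h))$ and take
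\[
\ell=\Big\lceil\Big(\frac{\log t}{\tau(h)-\eps}\Big)^{1/d}\Big\rceil .
\]
For large $t$, Theorem~\ref{t.main} gives $t\Delta_\ell\le1$, while $e^{-C\ell}=t^{-o(1)}$. Let $\eps\to0$.
\end{proof}

For $h>h_c$ the undiluted correlations decay exponentially \cite{BG}, and dilution only lowers them. So $h_c$ is the exact threshold for the power-law tails predicted by rare-region theory \cite{Mc,Vo}.

\begin{thebibliography}{99}
\bibitem{Ai} M. Aizenman, Geometric analysis of $\varphi^4$ fields and Ising models, \emph{Comm. Math. Phys.} 86 (1982).
\bibitem{Bj} J. E. Bj\"ornberg, Vanishing critical magnetization in the quantum Ising model, \emph{Comm. Math. Phys.} 337 (2015).
\bibitem{BG} J. E. Bj\"ornberg and G. R. Grimmett, The phase transition of the quantum Ising model is sharp, \emph{J. Stat. Phys.} 136 (2009).
\bibitem{Bo} T. Bodineau, Slab percolation for the Ising model, \emph{Probab. Theory Related Fields} 132 (2005).
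\bibitem{BI} C. Borgs and J. Z. Imbrie, Finite-size scaling and surface tension from effective one dimensional systems, \emph{Comm. Math. Phys.} 145 (1992).
\bibitem{BKU} C. Borgs, R. Koteck\'y and D. Ueltschi, Low temperature phase diagrams for quantum perturbations of classical spin systems, \emph{Comm. Math. Phys.} 181 (1996).
\bibitem{BrG} S. Bravyi and D. Gosset, Polynomial-time classical simulation of quantum ferromagnets, \emph{Phys. Rev. Lett.} 119 (2017).
\bibitem{BZ} E. Br\'ezin and J. Zinn-Justin, Finite size effects in phase transitions, \emph{Nuclear Phys. B} 257 (1985).
\bibitem{BLP} J. Bricmont, J. L. Lebowitz and C. E. Pfister, On the surface tension of lattice systems, \emph{Ann. New York Acad. Sci.} 337 (1980).
\bibitem{DFF} N. Datta, R. Fern\'andez and J. Fr\"ohlich, Low-temperature phase diagrams of quantum lattice systems I, \emph{J. Stat. Phys.} 84 (1996).
\bibitem{FKP} W. M. Feldman, I. C. Kim and A. Z. Palmer, The sharp interface limit of an Ising game, arXiv:2301.00851.
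\bibitem{Gi} J. Ginibre, General formulation of Griffiths' inequalities, \emph{Comm. Math. Phys.} 16 (1970).
\bibitem{GHS} R. B. Griffiths, C. A. Hurst and S. Sherman, Concavity of magnetization of an Ising ferromagnet in a positive external field, \emph{J. Math. Phys.} 11 (1970).
\bibitem{HW} M. B. Hastings and X.-G. Wen, Quasiadiabatic continuation of quantum states, \emph{Phys. Rev. B} 72 (2005).
\bibitem{HKK} K. Hiura, H. Koike and K. Kanazawa, Detailed balance and phase transition in Nash equilibria of mean-field Ising game, arXiv:2610.36518.
\bibitem{HL} P. Horsch and W. von der Linden, Spin-correlations and low lying excited states of the spin-1/2 Heisenberg antiferromagnet on a square lattice, \emph{Z. Phys. B} 72 (1988).
\bibitem{JS} M. Jerrum and A. Sinclair, Polynomial-time approximation algorithms for the Ising model, \emph{SIAM J. Comput.} 22 (1993).
\bibitem{KT} T. Koma and H. Tasaki, Symmetry breaking and finite-size effects in quantum many-body systems, \emph{J. Stat. Phys.} 76 (1994).
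\bibitem{Le} J. L. Lebowitz, Coexistence of phases in Ising ferromagnets, \emph{J. Stat. Phys.} 16 (1977).
\bibitem{LP} J. L. Lebowitz and C. E. Pfister, Surface tension and phase coexistence, \emph{Phys. Rev. Lett.} 46 (1981).
\bibitem{Mc} B. M. McCoy, Incompleteness of the critical exponent description for ferromagnetic systems containing random impurities, \emph{Phys. Rev. Lett.} 23 (1969).
\bibitem{McQ} C. McQuillan, Approximating Holant problems by winding, arXiv:1301.2880.
\bibitem{Pf} P. Pfeuty, The one-dimensional Ising model with a transverse field, \emph{Ann. Physics} 57 (1970).
\bibitem{Pi} A. Pisztora, Surface order large deviations for Ising, Potts and percolation models, \emph{Probab. Theory Related Fields} 104 (1996).
\bibitem{PF} V. Privman and M. E. Fisher, Finite-size effects at first-order transitions, \emph{J. Stat. Phys.} 33 (1983).
\bibitem{Se} F. Severo, Slab percolation for the Ising model revisited, \emph{Electron. Commun. Probab.} 29 (2024).
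\bibitem{Ta} H. Tasaki, \emph{Physics and Mathematics of Quantum Many-Body Systems}, Springer, 2020.
\bibitem{Vo} T. Vojta, Rare region effects at classical, quantum and nonequilibrium phase transitions, \emph{J. Phys. A} 39 (2006).
\end{thebibliography}

\end{document}
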